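\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\def\x{{\bf x}}
\def\d{{\bf d}}
\def\one{{\bf 1}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Choosability of products of two odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The toroidal grid $C_m\square C_n$ is conjectured to be $3$-choosable. The open case is that of odd $m$ and $n$, where the central coefficient of the graph polynomial vanishes. We prove the conjecture for all but finitely many pairs $(m,n)$. For fixed $m$ we perturb the graph polynomial near one face and express its new central coefficient through powers of a skew-symmetric matrix. For large $m$ and $n$ we pass either to a product with an even cycle or to a bipartite graph.
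\end{abstract}

\section{Introduction}

Let $\x=(x_v)_{v\in V}$ be a finite family of variables. For $\d\in\Z_{\geqslant0}^V$ we put $\x^\d=\prod x_v^{d_v}$, and $[\x^\d]f$ stands for the corresponding coefficient of a polynomial $f$.

\begin{theorem}[Combinatorial Nullstellensatz \cite{Alon}]\label{cn}
Suppose that a real polynomial $f$ has degree $\sum d_v$ and $[\x^\d]f\ne0$. If $L(v)\subset\mathbb R$ and $|L(v)|>d_v$ for all $v$, then $f$ is non-zero at some point of $\prod L(v)$.
\end{theorem}

A graph $G=(V,E)$ is \emph{$3$-choosable} if, whatever lists $L(v)$ of three colors are given, it has a proper coloring in which every vertex takes a color from its list. If the colors are real numbers, such colorings are the points of $\prod L(v)$ where the \emph{graph polynomial}
\[
F_G(\x)=\prod_{uv\in E}(x_u-x_v)
\]
does not vanish. So a $4$-regular graph is $3$-choosable as soon as the \emph{central coefficient} $[\prod x_v^2]F_G$ is non-zero. This is the method of Alon and Tarsi \cite{AT}.

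We study the toroidal grid $C_m\square C_n$, the Cartesian product of two cycles. Li, Shao, Petrov and Gordeev proved the following.

\begin{theorem}[\cite{LSPG}]\label{even}
The central coefficient for $C_m\square C_n$ is non-zero if and only if $mn$ is even. In particular, the grid is $3$-choosable when $mn$ is even.
\end{theorem}

Petrov and Gordeev \cite{PG} extended the even case to many products $G\square C_{2k}$. They wrote the central coefficient as the trace of an even power of a symmetric or skew-symmetric matrix. For related results on cylinders and circulants see \cite{KM,XZ}.

For odd $m$ and $n$ the list chromatic number of $C_m\square C_n$ is $3$ or $4$. It is conjectured in \cite{LSPG} to be $3$; the question goes back to Cai, Wang and Zhu \cite{CWZ}. The only settled case known to us is $m=n=3$, which is covered by Galvin's theorem \cite{Galvin}. We prove

\begin{theorem}\label{main}
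All but finitely many toroidal grids $C_m\square C_n$ are $3$-choosable.
\end{theorem}

It follows from Theorem~\ref{even} and the next two statements.

\begin{theorem}\label{thin}
For every odd $m\geqslant3$ there are fewer than $2^{m+3}$ odd numbers $n\geqslant3$ for which $C_m\square C_n$ is not $3$-choosable. For $m=3$ there are none.
\end{theorem}

\begin{theorem}\label{thick}
There exists $m_0$ such that $C_m\square C_n$ is $3$-choosable for all odd $n\geqslant m\geqslant m_0$.
\end{theorem}

Note that this falls short of the full conjecture: we do not show that the finite exceptional set is empty, and we do not estimate $m_0$.

Theorem~\ref{thin} rests on the matrix of \cite{PG}. For two odd cycles it is skew-symmetric and is raised to an odd power, which is why the trace vanishes. We show that any lists allow a local change of the graph polynomial which breaks the symmetry. The trace then becomes a sum of real exponentials in $n$, and such a sum has few zeros. Theorem~\ref{thick} combines Theorem~\ref{even} with a cut along a closed curve meeting all odd cycles. Cuts of this kind were used for ordinary colorings by Hutchinson \cite{Hutchinson}.

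\section{Perturbed coefficients as traces}

From now on $m,n\geqslant3$ are odd and all lists have three colors. We regard $G=C_m\square C_n$ as the quotient of the square grid $\Z^2$ by the translations $(n,0)$ and $(0,m)$, so that the columns are copies of $C_m$. Unit squares are called \emph{faces}. We fix the sign by
\[
F_G=\prod_{s,t}(x_{s+1,t}-x_{s,t})(x_{s,t+1}-x_{s,t}).
\]

Consider the variables of the four vertices of $\{0,1\}^2$ and of their eight outer neighbours in $\Z^2$. A \emph{patch} is a real homogeneous polynomial $W$ of degree $12$ in these variables which has degree at most $1$ in each outer variable. Exactly twelve edges of $G$ meet $\{0,1\}^2$. Replace their factors in $F_G$ by $W$, with the indices reduced modulo $n$ and $m$. Denote the result by $F_G^W$, and put
\[
c_W(m,n)=\Big[\prod x_v^2\Big]F_G^W .
\]

\begin{proposition}\label{trace}
Let $c_W(3,3)\ne0$. Then for every odd $m$ the equality $c_W(m,n)=0$ holds for fewer than $2^{m-1}$ odd $n\geqslant3$. For $m=3$ it never holds.
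\end{proposition}

\begin{proof}
Let $\x_s$ be the variables of column $s$, and let $\one=(1,\dots,1)$. For $\alpha,\beta\in\{0,1\}^m$ put, as in \cite{PG},
\[
\Phi(\alpha,\beta)=(-1)^{m-|\beta|}\big[\x^{\one+\beta-\alpha}\big]F_{C_m}(\x),
\]
where $|\beta|=\sum\beta_t$. This entry vanishes unless $|\alpha|=|\beta|$. Taking the other summand in each of the $m$ factors of $F_{C_m}$ turns $\x^{\one+\gamma}$ into $-\x^{\one-\gamma}$. Hence $\Phi$ is skew-symmetric.

Multiply $W$ by all remaining factors which involve columns $0$ and $1$, and take the coefficient of $\prod_t x_{0,t}^2x_{1,t}^2$. Here $\x_{-1}$ and $\x_2$ are kept distinct even if $n=3$. The result is multilinear and does not depend on $n$, so it has the form
\[
\sum_{\alpha,\beta}(-1)^{m-|\beta|}\,\Psi(\beta,\alpha)\,\x_{-1}^{\one-\beta}\x_2^{\alpha}.
\]
For $2\leqslant s\leqslant n-2$ the edges between columns $s$ and $s+1$ contribute $\sum_\beta(-1)^{m-|\beta|}\x_s^{\one-\beta}\x_{s+1}^\beta$. A column which receives $\x_s^\alpha$ from the left and $\x_s^{\one-\beta}$ from the right needs $\x_s^{\one+\beta-\alpha}$ from its own edges. Therefore
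\[
c_W(m,n)=\tr\big(\Phi^{n-2}\Psi\big).
\]

For $m=3$ the non-zero part of $\Phi$ consists of two skew-symmetric $3\times3$ blocks with off-diagonal entries $\pm1$. Thus $\Phi^3=-3\Phi$, and $c_W(3,n)=(-3)^{(n-3)/2}c_W(3,3)\ne0$. Exchanging rows and columns, we also get $c_W(m,3)\ne0$ for all odd $m$.

For general $m$ the symmetric matrix $-\Phi^2$ has at most $2^{m-1}$ distinct non-zero eigenvalues $\theta_j$. They are positive, and $\ker\Phi^2=\ker\Phi$. It follows that
\[
c_W(m,2k+3)=(-1)^k\sum_j\gamma_j\theta_j^k\qquad(k\geqslant0)
\]
with real $\gamma_j$. The value at $k=0$ shows that some $\gamma_j$ is non-zero. By Rolle's theorem and induction on the number of terms, the sum has fewer than $2^{m-1}$ real zeros.
\end{proof}

\section{Product with a fixed odd cycle}

\subsection{Lists on a face}

The following terms are used both in $G$ and in $\Z^2$. For a color $c$ let $S_c=\{v:c\in L(v)\}$; the other vertices are the \emph{holes} of $c$. We call $c$ \emph{loose} on a face if some corner lies in $S_c$ and both adjacent corners are holes. A color which is not loose occupies no corners, four corners, three corners (a \emph{notch}), or two adjacent corners (a \emph{wall}).

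A \emph{diagonal} is a line of vertices with step $(1,1)$ or $(1,-1)$. A \emph{run} of $c$ is a maximal set of consecutive vertices of a diagonal contained in $S_c$. If a vertex of a run is next to a hole on this diagonal, the face spanned by the two is an \emph{end} of the run.

\begin{proposition}\label{cases}
Any lists on $G$ have at least one of the following properties.
\begin{itemize}
\item[(A)] Some color is loose on some face.
\item[(B)] Two opposite corners of a face have a common color $c$, and at least two of their six neighbours are holes of $c$.
\item[(C)] Some face has neither loose colors nor notches.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that all three fail. Let a face $f$ have $\alpha(f)>0$ notches and $\beta(f)$ walls. The alternating sum of the list sizes around $f$ is zero, and only notches contribute to it. So equally many notches have their holes on each of the two diagonals of $f$, and $\alpha(f)$ is even. If $\alpha(f)=2$, the two holes are adjacent corners, and there must be a wall on the side joining them. Thus
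\begin{equation}\label{face}
\tfrac52\alpha(f)+\beta(f)\geqslant6 .
\end{equation}
In the case of equality $\alpha(f)=2$, $\beta(f)=1$, and exactly one side of $f$ joins equal lists, namely the side opposite to the wall.

Consider a run $\rho$ of a color $c$. Mark each pair of consecutive vertices spanning a face on which $c$ is a notch; let there be $\mu$ such marks. Let $c$ be a wall on $\tau$ ends of $\rho$ and a notch on $\nu$ ends, and mark the extreme vertex at each of the former. Every mark has its own hole, adjacent to all its vertices.

If $|\rho|>1$, then the failure of (B) shows that the marks are disjoint and no two of them are consecutive. So $|\rho|\geqslant3\mu$ if $\rho$ is a whole diagonal. Otherwise $\tau+\nu=2$ and $|\rho|\geqslant3\mu+2\tau-1$. If $|\rho|=1$, then $\mu=0$ and $\tau\leqslant2$. In all cases
\[
|\rho|\geqslant3\mu+(\tau-\nu)/2 .
\]

Sum this over all runs of all colors. Their total length is $6mn$. A notch contributes $1$ to $\sum\mu$ and $1$ to $\sum\nu$, and a wall contributes $2$ to $\sum\tau$. We get $6mn\geqslant\sum_f(\frac52\alpha(f)+\beta(f))$, so \eqref{face} is an equality for all $mn$ faces. Then the edges joining equal lists split the faces into pairs. This is impossible, since $mn$ is odd.
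\end{proof}

\subsection{Sixteen patches}

We denote some vertices, and their variables, by
\begin{gather*}
a=(0,0),\quad b=(1,1),\quad p=(0,1),\quad q=(1,0),\\
l=(-1,0),\quad d=(0,-1),\quad r=(2,1),\quad u=(1,2).
\end{gather*}
After a translation and reflections, the face in Proposition~\ref{cases} is $\{0,1\}^2$. In each case we find a patch $W$ such that $c_W(m,n)\ne0$ implies the existence of a coloring.

In case (A) we may assume that $c\in L(a)$ and $p,q$ are holes; put $I=\{a\}$ and $\{w,w'\}=\{p,q\}$. If (B) holds and (A) does not, we may assume that the two corners form the set $I=\{a,b\}$; let $\{w,w'\}\ne\{p,q\}$ be two holes among their neighbours. In both cases consider
\[
F_{G-I}\cdot\prod_{v\in I}\ \prod_{c'\in L(v)\setminus\{c\}}(x_v-c')\cdot\prod_{v\in N(I)\setminus\{w,w'\}}(x_v-c),
\]
where $N(I)$ is the neighbourhood of $I$. A point of $\prod L(v)$ where this polynomial is non-zero is a proper coloring. Its degree is $2mn$, and its leading form is $F_G^W$ for a patch depending only on $I,w,w'$. So Theorem~\ref{cn} applies when $c_W(m,n)\ne0$. This gives $1+14$ patches.

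In case (C) suppose that there is no coloring. Regard the colors as independent variables (cf.\ \cite{Dvorak}), and put $P_v=\prod_{c\in L(v)}(x_v-c)$. The remainder of $F_G$ modulo the monic polynomials $P_v$ has degree at most $2$ in each $x_v$ and vanishes on $\prod L(v)$, so it is zero. Hence $F_G$ lies in the ideal generated by the $P_v$, and this remains true after any substitution of numbers for the colors.

Opposite sides of our face carry equally many walls, because all four lists have the same size. Pair these walls and give paired colors equal values. In this way we can make all four lists equal to $\{-1,0,1\}$; the other colors get arbitrary values. On $\{-1,0,1\}^4$ the polynomial
\[
g=(a^2+ab+b^2-1)(a-p)(a-q)
\]
is non-zero only if $a=b$ and $p,q\ne a$. So it vanishes wherever $F_0=(a-p)(a-q)(b-p)(b-q)$ does, and it is a multiple of $F_0$ modulo $P_a,P_b,P_p,P_q$. Therefore $gF_G/F_0$ lies in the ideal. This polynomial has degree $2mn$, so reduction modulo the $P_v$ does not change its central coefficient, which must then be zero. Its leading form is $F_G^W$ for our sixteenth patch.

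It remains to compute $c_W(3,3)$. Let $m=n=3$ and $z=(2,2)$. The graph polynomial of $G-\{a,b\}$ is, up to sign,
\[
H=(q-l)(q-u)(p-r)(p-d)(l-r)(d-u)(z-l)(z-r)(z-d)(z-u).
\]
The coefficient of $z^2$ in the product of the last six factors is
\[
K=(l^2r-lr^2)(d-u)+(l-r)(d^2u-du^2)+(l^2-r^2)(d^2-u^2).
\]
So the coefficients of $z^2pq$, $z^2pq^2$, $z^2p^2q$, $z^2p^2q^2$ in $H$ are $(l+u)(r+d)K$, $-(r+d)K$, $-(l+u)K$, $K$. For $M_{ww'}=[ww'\cdot z^2pqldru]H$ we read off
\begin{gather*}
M_{ld}=M_{ru}=3,\quad M_{lr}=M_{du}=2,\quad M_{lu}=M_{dr}=-2,\quad M_{pq}=0,\\
M_{pr}=M_{pd}=M_{ql}=M_{qu}=1,\quad M_{pl}=M_{pu}=M_{qr}=M_{qd}=-1.
\end{gather*}

In case (B) we have $c_W(3,3)=\pm M_{ww'}\ne0$. In case (A), extracting $a^2b^2$ leaves $\pm H\cdot ld\cdot e_2(p,q,r,u)$, where $e_k$ is the elementary symmetric polynomial. Thus $\pm c_W(3,3)$ is the sum of $M_{ww'}$ over the pairs in $\{p,q,r,u\}$, which is $3$. In case (C) we use the identity
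\[
[a^2b^2]\,(a^2+ab+b^2)f(a,b)=[a^2]f(a,a).
\]
It leaves $\pm H\cdot e_4(p,q,l,d,r,u)$, so $\pm c_W(3,3)$ is the sum of all $M_{ww'}$, which is $6$.

Proposition~\ref{trace} now applies to all sixteen patches, and Theorem~\ref{thin} follows.

\begin{remark}
The patches do not depend on the lists. So the full conjecture would follow if the sixteen integers $c_W(m,n)$ were shown never to vanish.
\end{remark}

\section{Product of two long odd cycles}

\subsection{Charges and flows}

Let a set $I$ of vertices of $G$ or $\Z^2$ be properly colored. Suppose that a vertex $v\notin I$ has $j(v)$ neighbours in $I$, and that they use $\kappa(v)$ colors of $L(v)$. The \emph{charge} of $v$ is
\[
\lambda(v)=\kappa(v)-j(v)/2 .
\]
A \emph{flow} is an antisymmetric function $\varphi$ on pairs of adjacent uncolored vertices with $|\varphi|\leqslant1/2$. We write $\dv\varphi(v)=\sum_w\varphi(v,w)$.

\begin{proposition}\label{extend}
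If $G-I$ is bipartite and has a flow with $\dv\varphi\geqslant\lambda$, then the coloring of $I$ extends to $G$.
\end{proposition}

\begin{proof}
For any set $U$ of uncolored vertices,
\[
|E(U)|\leqslant\sum_{v\in U}\ \sum_{w\in N(v)\setminus I}\Big(\frac12-\varphi(v,w)\Big)\leqslant\sum_{v\in U}(2-\kappa(v)).
\]
By the orientation criterion of \cite{FG}, these inequalities give an orientation of $G-I$ with outdegrees at most $2-\kappa(v)$. An oriented bipartite graph is colorable from any lists longer than the outdegrees \cite{AT}, and $v$ has $3-\kappa(v)$ colors left.
\end{proof}

\subsection{Absorbers}

In this subsection we work in $\Z^2$. Color a finite independent set $I\subset S_c$ with $c$. Consider finitely many edge-disjoint infinite paths avoiding $I$, each of which is eventually a horizontal or vertical ray. Let $k(w)$ of them start at $w$. We call $I$ an \emph{absorber} if the paths can be chosen so that
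\begin{equation}\label{abs}
\lambda(w)\leqslant k(w)/2\ \text{ for all }w\notin I,\qquad \sum_{w\notin I}\max\big(\lambda(w),-k(w)/2\big)<0 .
\end{equation}
This property depends only on the lists on $I\cup N(I)$.

\begin{proposition}\label{square}
Every absorber $I$ has a square $X$, centered at a vertex and containing $I\cup N(I)$ in its interior, with the following property. Any two flows of absolute value at most $1/4$, entering $X$ at the midpoints of its bottom and top sides, extend to $X-I$ so that $\dv\varphi\geqslant\lambda$ there.
\end{proposition}

\begin{proof}
Keep $2|\max(\lambda(w),-k(w)/2)|$ paths at each $w$, and call them positive or negative according to the sign of $\lambda(w)$. There are more negative paths than positive ones. Take concentric squares $X_1\subset X_2\subset\cdots$ so large that every path crosses each boundary once, at a right angle. Join the $i$-th positive path to the $i$-th negative one along the boundary of $X_i$, and send $1/2$ along the resulting route. Let $X$ be the next square. Send the positive parts of the two entering flows along its boundary, and then inwards along an unused negative path.
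\end{proof}

We need three kinds of absorbers.

\emph{Straight absorbers.} Let $I$ consist of $k$ consecutive vertices of a diagonal, adjacent to $h$ holes. It has $2k+2$ neighbours, so the total charge is $2-h$. For each $v\in I$ and each of the four unit vectors $e$ take the ray $v+e,v+2e,\dots$. Then $k(w)=j(w)\geqslant2|\lambda(w)|$. So $I$ is an absorber if $h\geqslant3$.

\emph{Zigzags.} Let $I$ have one vertex in each of several consecutive columns, with consecutive heights differing by $1$. Take the vertical rays and the two horizontal rays leading away from $I$, one from each neighbour. Without holes the sum in \eqref{abs} is $2$. A hole never increases it, and a hole with $j(w)=1$ decreases it by $1$. So three such holes make $I$ an absorber.

\emph{Wedges.} Suppose that $c$ is nowhere loose and $(0,0)\in S_c$. Suppose also that both sets
\[
I^\pm=\{(-i,\pm(i+1)):0\leqslant i<k^\pm\}
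\]
lie in $S_c$, and each is adjacent to two holes. We claim that $I^+\cup I^-$ is an absorber. The only common neighbour of $I^+$ and $I^-$ is the origin. Its charge is $0$ instead of $\frac12+\frac12$, so the total charge is $-1$.

Take the rays of $I^+$ and $I^-$ as in the straight case. Discard the downward rays of $I^+$, the upward rays of $I^-$, and all rays starting at vertices of charge $0$. Now only holes of the form $(-i,\pm i)$ with $1\leqslant i<k^\pm$ are short of a path. Let the new path from $(-i,i)$ make one step down and then go left. For $i\geqslant2$ this row is free: $(-i+1,i-1)$ is not a hole, as $c$ is not loose, so its charge is $0$. Treat $(-i,-i)$ symmetrically. If both $(-1,1)$ and $(-1,-1)$ are holes, give row $0$ to only one of them. The sum in \eqref{abs} is then at most $-1/2$, as claimed.

\begin{proposition}\label{local}
There is a constant $r_0$ such that, for any lists on $\Z^2$ and any edge joining different lists, the square of some absorber lies within distance $r_0$ of this edge.
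\end{proposition}

\begin{proof}
Number the colors in each list. Up to the names of the colors, a list assignment is then an equivalence relation on $\Z^2\times\{1,2,3\}$. These relations form a compact space under pointwise convergence. Assignments without absorbers form a closed translation-invariant subset $\mathcal N$. By compactness, it suffices to prove that every $L\in\mathcal N$ is constant.

Fix a color $c$ and a face. Count the hole corners having an adjacent corner in $S_c$, and the hole corners having the opposite corner in $S_c$. The first number is at least the second, and it is larger exactly when $c$ is loose. Summed over the faces, the first number counts the pairs (run, adjacent hole), and the second counts the ends of runs.

For an assignment in $\mathcal N$, every run is adjacent to at most two holes, and every finite run has two ends. This has two consequences. First, no $S_c$ is finite and non-empty, since such a color is loose somewhere. Second, only $O(R)$ runs meet the border of an $R\times R$ square. So the square contains $O(R)$ faces with a loose color, $O(R)$ finite runs adjacent to fewer than two holes, and $O(R)$ ends of infinite runs.

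Let $L\in\mathcal N$. Average the translates of $L$ over growing squares and take a weak limit. This is a translation-invariant probability measure on the closure of the orbit of $L$. By the bounds above, almost surely none of the three objects occurs. So this closure contains an assignment $L'$ without loose colors, in which every run with an end is finite and adjacent to exactly two holes.

If $L'$ is not constant, we may assume that $(0,0)\in S_c$ and $(1,0)\notin S_c$. Then $(0,\pm1)\in S_c$. The run going up and left from $(0,1)$ and the run going down and left from $(0,-1)$ both have an end at $(1,0)$. They form a wedge, a contradiction. Thus $L'$ is constant, and $L$ is constant on arbitrarily large discs.

Suppose that $L$ is not constant. Inflate each of these discs until it touches a vertex with another list, move this vertex to the origin, and pass to a limit. We obtain an assignment in $\mathcal N$ and a list $L_0$ such that the set $T$ of vertices with other lists is non-empty and lies in a half-plane. The set $T$ is infinite, since it contains a non-empty $S_c$ with $c\notin L_0$. Each vertex of $T$ is a hole of some color of $L_0$.

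For a vertex $(s,t)$ put $\xi=s+t$ and $\eta=t-s$. We make two observations, which remain valid under the symmetries of the grid.

(i) \emph{If $\xi$ is bounded below on $T$, then every line $\xi=\mathrm{const}$ contains finitely many points of $T$.} Otherwise take the first line containing infinitely many. The preceding line contains a straight absorber for a color of $L_0$.

(ii) \emph{The set $T$ has finitely many minimal points in the coordinatewise order on $(\xi,\eta)$.} Otherwise three minimal points $(s_i,t_i)$ are holes of the same color $c\in L_0$ and have the same parity of $s_i+t_i$. The graph of the function $s\mapsto\max_i(t_i-1-|s-s_i|)$ avoids $T$ and has a peak just below each of them. A long piece of it is a zigzag absorber.

By symmetry, $T$ lies in a half-plane $\alpha\xi+\beta\eta\geqslant0$ with $\alpha>0$, $\beta\geqslant0$. If $\beta>0$, every point of $T$ dominates a minimal one, and (ii) applies. So in any case $\xi$ is bounded below on $T$. By (i), all sets $T\cap\{\xi\leqslant C\}$ are finite. Hence every point of $T$ dominates a minimal one both in the order on $(\xi,\eta)$ and in the order on $(\xi,-\eta)$. By (ii), $\eta$ is bounded on $T$. Now (i), applied to $\eta$, shows that $T$ is finite, a contradiction.
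\end{proof}

\subsection{A seam}

We turn to Theorem~\ref{thick}. Let $n\geqslant m$, with $m$ large. All asymptotic estimates below are uniform in $n$ and in the lists.

Suppose first that all vertices of four consecutive columns, say $0,1,2,3$, have the same list. Delete columns $1,2,3$ and join column $0$ to column $4$. The resulting grid $C_m\square C_{n-3}$ is colorable by Theorem~\ref{even}. Color columns $1,2,3$ by applying a cyclic permutation of the three colors to column $0$ once, twice and three times. This gives a coloring of $G$. So we may assume that any four consecutive columns contain an edge joining different lists.

Put $N=\lceil100(n+m)/m\rceil$ and $\ell=(n+m)/N$, so that $m/101\leqslant\ell\leqslant m/100$. We shall choose an $N$-periodic sequence $\varepsilon_j\in\{0,1,2,3\}$. Let $\xi_j$ and $\eta_j$ be the numbers
\[
j\ell\qquad\text{and}\qquad j(m-n)/N+\varepsilon_j\ell/100,
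\]
rounded down to even integers. In the coordinates $(\xi,\eta)$, the \emph{seam} $Z$ is the broken line whose $j$-th \emph{section} is
\[
(\xi_j,\eta_j)\to(\xi_{j+1},\eta_j)\to(\xi_{j+1},\eta_{j+1}).
\]
It consists of diagonal segments and is invariant under the translation $(n,m)$ of $\Z^2$.

Take the midpoint which the first segment of section $j$ has for $\varepsilon_j=0$, and let $J_j$ be the set of columns within distance $\ell/10$ of it. For any choice of the $\varepsilon_i$ this segment crosses all columns of $J_j$, and all other segments stay at distance at least $\ell/10$ from these columns. By Proposition~\ref{local}, $J_j$ contains $\Omega(\ell)$ absorbers whose squares occupy disjoint sets of columns.

Say that a value of $\varepsilon_j$ \emph{spoils} such an absorber if, on the torus, the segment passes within vertical distance $\ell/300$ of the center of its square. Each absorber is spoiled by at most one value, so at most one value spoils more than half of them. Given $\varepsilon_{j-1}$ or $\varepsilon_{j+1}$, the requirement $|\eta_j-\eta_{j\pm1}|\geqslant\ell/300$ excludes at most one value each. Thus we can choose $\varepsilon_1,\dots,\varepsilon_N$ in turn so that all segments have length $\Theta(\ell)$, and each $J_j$ retains $N_j=\Omega(\ell)$ unspoiled absorbers. We color these absorbers. Their squares are at distance $\Omega(\ell)$ from the seam, and non-consecutive segments are at distance $\Omega(\ell)$ from each other.

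The seam stays within distance $2\ell$ of a line with direction $(n,m)$. So it is at distance more than $m/2$ from its translate $Z'=Z+(0,m)$. The graph $G-Z$ is the strip between $Z$ and $Z'$, taken modulo $(n,m)$. Since $n+m$ is even, $G-Z$ is bipartite.

Each step of $Z$ is a diagonal of a face. We call the other two corners of this face the \emph{flanks} of the step. At a turn two flanks coincide in the \emph{inner corner}, which has three neighbours on $Z$. On the outer side the turn has one more neighbour, the \emph{tip}, which has no other neighbours on $Z$.

\begin{proposition}\label{seam}
The seam can be colored, and numbers $\bar\lambda(w)\geqslant\lambda(w)$ can be assigned to its neighbours, so that:
\begin{enumerate}
\item $|\bar\lambda|\leqslant1$, and $\bar\lambda=1/2$ at tips and inner corners;
\item the sum of $\bar\lambda$ over any consecutive flanks on one side of a segment is $o(\ell)$;
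\item the sum of $\bar\lambda$ over the first $k$ flanks following an inner corner, up to the middle of the segment, is at most $k/2$ in absolute value.
\end{enumerate}
\end{proposition}

\begin{proof}
The seam is an independent set. Color the turns arbitrarily, and proceed from each turn to the middles of its two segments. Let $R$ be a large absolute constant.

In each of the first $R$ steps, let $c$ be the current color, $v$ the next vertex and $w$ the inner flank. Choose $c'\in L(v)$ with $|\{c,c'\}\cap L(w)|\leqslant1$. For this, take $c'\notin L(w)$ if $L(v)\ne L(w)$, and otherwise take $c'=c$ if possible and any $c'$ if not. The inner corner loses at most two colors and the tip at most one, so their charges are at most $1/2$. On the other flanks of these steps put $\bar\lambda=0$ on the inner side and $\bar\lambda=1$ on the outer side.

Split the rest of the half-segment into blocks of $1,2,3,\dots$ vertices, the last block being possibly shorter. Put $\bar\lambda=1$ on the flanks of all remaining steps which are not inside a block.

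For a step $vv'$ inside a block choose a bijection $\pi\colon L(v)\to L(v')$ fixing the common colors. Composing these bijections gives three colorings of the block. The three sets $\{c,\pi(c)\}$ are disjoint. So for each flank $w$ the three possible charges $|\{c,\pi(c)\}\cap L(w)|-1$ have sum at most $0$. Raise some values $-1$ to $0$ to make the sum zero; this defines $\bar\lambda(w)$ for each of the three colorings.

To each coloring of the $i$-th block assign the vector in $\mathbb R^2$ formed by the sums of $\bar\lambda$ on its two sides. These three vectors have length at most $i\sqrt2$ and add up to zero. Use a coloring whose vector has non-positive inner product with the sum of the vectors used in the previous blocks. After $i$ blocks this sum has squared length at most $2i^3$.

The first $k$ steps meet $O(\sqrt k)$ blocks. So, apart from the initial $R$ steps, their flanks on either side contribute at most $Ck^{3/4}$ in absolute value, with $C$ independent of $R$. This gives the second property, and also the third one if $R$ is large enough.
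\end{proof}

\subsection{Moving the charges}

We describe the flow by a height function on the faces, as is customary for tilings \cite{Thurston}. Consider the upper side of $Z$ in the plane. Let $\Gamma$ be the graph of the faces on this side which are not cut by $Z$, two faces being adjacent if they share an edge. Denote its distance by $\delta$.

Let $\dots,f_i,f_{i+1},\dots$ be the faces of $\Gamma$ with a corner on $Z$, in their order along $Z$. Between $f_i$ and $f_{i+1}$ lies exactly one neighbour $w_i$ of the seam. Suppose that a function $h$ on $\Gamma$ changes by at most $1/2$ between adjacent faces. Assign to a directed edge the value of $h$ on its right minus the value on its left. This is a flow with divergence $h(f_{i+1})-h(f_i)$ at $w_i$ and zero elsewhere.

Define $g$ on the faces $f_i$ by $g(f_{i+1})-g(f_i)=\bar\lambda(w_i)$. Let $\Lambda_j=o(\ell)$ be its increment along section $j$. Let $h_0$ be a function on faces which depends only on the abscissa, jumps by $\Lambda_j/N_j$ across the central column of each colored absorber in $J_j$, and has no other jumps. For large $m$ the jumps are at most $1/4$ in absolute value. Since $g$ and $h_0$ gain the same amount per section, a suitable additive constant gives
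\[
D:=\max_i|g(f_i)-h_0(f_i)|=o(\ell).
\]

We claim that any two faces $f,f'$ among the $f_i$ satisfy
\begin{equation}\label{lip}
|g(f)-g(f')|\leqslant\delta(f,f')/2 .
\end{equation}
The left side is at most $2D+\delta(f,f')/4$, so we may assume that $\delta(f,f')<8D=o(\ell)$. Then the faces lie along one segment, or along two segments near their common turn. In the first case $\delta(f_i,f_{i'})\geqslant2|i-i'|$, and \eqref{lip} follows from $|\bar\lambda|\leqslant1$.

In the second case, translate and rotate so that the turn is the origin and the segments go down to the left and to the right. On the outer side the two faces have centers $(-i-\frac12,-i+\frac12)$ and $(i'+\frac12,-i'+\frac12)$ with $i,i'\geqslant0$. A path of length $o(\ell)$ between them has to pass above the origin. Hence $\delta\geqslant2i+2i'+1$, while $g$ changes by at most $i+i'+\frac12$. On the inner side the centers are $(-i-\frac12,-i-\frac32)$ and $(i'+\frac12,-i'-\frac32)$. Here $\delta\geqslant i+i'+1$, and $g$ changes by at most $(i+i'+1)/2$ by Proposition~\ref{seam}. This proves \eqref{lip}.

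Following McShane \cite{McShane}, put
\begin{gather*}
h^+(f)=\inf_i\big(g(f_i)+\delta(f,f_i)/2\big),\qquad h^-(f)=\sup_i\big(g(f_i)-\delta(f,f_i)/2\big),\\
h=\min\big(h^+,\max(h^-,h_0)\big).
\end{gather*}
The function $h$ changes by at most $1/2$ between adjacent faces, and it extends $g$ by \eqref{lip}. Its flow is invariant under $(n,m)$. At distance at least $4D$ from all $f_i$ we have $h^-\leqslant h_0\leqslant h^+$, and so $h=h_0$. Thus this flow has divergence $\bar\lambda(w_i)$ at each $w_i$. Outside a layer of width $o(\ell)$ along $Z$, it runs only along the central columns of the absorbers and has absolute value at most $1/4$. We stop it at the bottom sides of their squares.

The same construction on the lower side of $Z'$ gives a flow which we stop at the top sides of the squares. The two layers are disjoint from each other and from the squares. Inside the squares we continue the flows by Proposition~\ref{square}. The result is a flow with $\dv\varphi\geqslant\lambda$ on the uncolored part of $G$, which is bipartite. Proposition~\ref{extend} completes the proof of Theorem~\ref{thick}, and with it that of Theorem~\ref{main}.

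\end{document}
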